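\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ooh}{\tilde{\Oh}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\probe}{\mathsf{Probe}}
\newcommand{\occ}{\mathrm{output}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Gout}{G_{\mathrm{out}}}

\title{A short proof for streaming dictionary matching with mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dictionary matching with $k$ mismatches, the input consists of $d$ patterns of length at most $n$ and a text, and the goal is to list, at every position of the text, the patterns that end there with at most $k$ mismatches. Gawrychowski and Starikovskaya [CPM 2019] proved that a randomised streaming algorithm can do this in $\Oh(kd\log^k d\polylog n)$ space and $\Oh(k\log^k d\polylog n+|\occ|)$ worst-case time per letter. We give a short proof of their theorem. It rests on the observation that a $k$-errata tree can be searched by comparing the end of the text with strings from a small set fixed in advance, and that each comparison reduces to exact suffix tests. The resulting algorithm treats all patterns alike and needs no approximate periods, mismatch sketches, or de-amortisation. For $d\ge3$ it is built from Karp--Rabin fingerprints and textbook data structures alone. For $d\le2$ the statement is the known single-pattern bound, which we quote, as the original proof does.
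\end{abstract}

\section{Introduction}\label{sec:introduction}
Dictionary matching asks for all occurrences of a set of patterns in a text. Its exact version is solved by the classical automaton of Aho and Corasick~\cite{AC}. We study \emph{dictionary matching with $k$ mismatches}: there are $d$ patterns of length at most $n$, and for each position $t$ of the text $T$ we must list the set $\occ$ of patterns that are at Hamming distance at most $k$ from a suffix of $T[1,t]$.

When the input can be kept in memory, the standard tool is the $k$-errata tree of Cole, Gottlieb, and Lewenstein~\cite{CGL}. Its space requirements for text indexing were recently reduced by Kociumaka and Radoszewski~\cite{KRad} and by Bibbens, Borevitz, and McCauley~\cite{BBM}. The latter authors also recast it as a single recursion of constant degree.

In the streaming model, the dictionary is preprocessed at no cost, and then the text is read once from left to right. Everything retained after the preprocessing counts towards the space, and the answer for position $t$ is due before $T[t+1]$ is read. Following~\cite{GS}, we take $|T|=\Oh(n)$, since a longer text can be covered by overlapping pieces of this length, and we ask for correctness with high probability.\footnote{That is, with probability at least $1-n^{-c}$ for a constant $c$ of our choice. The notation $\Ooh$ suppresses factors $\log^{\Oh(1)} n$, with an exponent independent of $k$ and $d$.}

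Porat and Porat~\cite{PP} showed that one pattern can be matched exactly in $\Oh(\log n)$ space, and Breslauer and Galil~\cite{BG} made the time per letter constant. Exact streaming algorithms for $d$ patterns in $\Ooh(d)$ space were given in~\cite{CFPSS15,GP,GKP}. For one pattern and $k$ mismatches, a line of work~\cite{PP,CFPSS16,RS,GKP} led to the following bound.

\begin{theorem}[Clifford, Kociumaka, and Porat~\cite{CKP}]\label{th:single}
The $k$-mismatch occurrences of one pattern of length at most $n$ can be reported by a randomised streaming algorithm that uses $\Ooh(k)$ space and $\Ooh(\sqrt k)$ worst-case time per letter, and is correct with high probability.
\end{theorem}

With one copy of this algorithm per pattern, the time grows linearly with $d$. Gawrychowski and Starikovskaya~\cite{GS} brought it down to $\Ooh(k\log^k d+|\occ|)$, using $\Ooh(kd\log^k d)$ space. Theirs is the only proof of this bound that we know of. It first equips the $k$-errata tree with $z$-fast tries~\cite{BBPV} and with the mismatch sketches of~\cite{CKP}. Searching that tree requires the sketches of all suffixes of the text up to the pattern length, which in general do not fit in memory. The patterns are therefore divided into four classes by length and approximate periodicity. Nearly periodic parts of the text are kept in a compressed form, and rare candidates are verified by an on-demand algorithm based on~\cite{CFPSS16,GP}. Finally, the procedures are de-amortised at the price of a delay, and a further construction removes the delay.

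\subsection{Our results}
We give a simpler proof of the theorem of~\cite{GS}, for the same range of parameters and with worst-case time bounds (Theorem~\ref{th:main}). The main idea is to run the on-demand algorithm \emph{on the strings that label the errata tree}, instead of on the patterns. We arrange the tree so that its search asks only two things about the text: the distance to a label, if it is at most $k$, and in that case one adjacent letter. The on-demand algorithm supplies both, however long or periodic the label is. One search of the tree per letter then solves the problem, so the four classes, the compressed text, the sketches, and the de-amortisation all disappear.

A second observation is that for $d\ge3$ the bound $\log^k d$ has enough slack to absorb any polynomial in~$k$. A crude on-demand algorithm is therefore sufficient, and we can prove it, as well as the errata tree, from scratch. No lemma of~\cite{GS} is used. Theorem~\ref{th:single} is needed only for $d\le2$, where~\cite{GS} uses it too. We do not try to minimise the power of $\log n$.

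The components are adapted from earlier work. The tree is a variant of that of~\cite{CGL}. Its shape, with four groups of at most half the size, each in a plain and an altered copy, appears in~\cite{BBM}. There the pivots are stored strings and the query is altered during the search, whereas we pivot on a majority prefix and only probe the query. The on-demand interface comes from~\cite{GS}, splitting strings modulo primes from~\cite{PP,CFPSS16}, and the exact suffix test is the doubling method of~\cite{PP,BG} as extended to dictionaries in~\cite{CFPSS15}. Letters of the text are recovered, by other means, in~\cite{RS,CKP}. Our contribution is the way these components are put together.

\section{Preliminaries}\label{sec:prelim}
We assume $1\le k\le n$ and measure space in words of $\Theta(\log(nd))$ bits. Logarithms are binary, and for $d=1$ we read $\log d$ as $1$. All hash tables are static, with linear space and constant worst-case look-up time~\cite{FKS}.

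\subsection{Strings}
The patterns and the text are over the alphabet $\{1,\dots,\sigma\}$, where $\sigma=n^{\Oh(1)}$. We use two further letters: a padding letter $0$ and a \emph{wildcard} $\#$, encoded as $\sigma+1$. We write $S[i,j]$ for $S[i]\ldots S[j]$, $S^R$ for the reverse of $S$, $XY$ for concatenation, and $X^m$ for $m$ copies of $X$. A string $V$ occurs in $W$ at \emph{offset} $s$ if $W[s+1,s+|V|]=V$. The following fact is well known.

\begin{fact}\label{fct:progression}
If $s<s'<s''$ are consecutive offsets at which $V$ occurs in $W$, and $s''-s\le|V|$, then $W[s+1,s']=W[s'+1,s'']$.
\end{fact}
\begin{proof}
Call these two strings $X$ and $Y$. Both $XV$ and $YV$ start with $V$, and hence so do $XYV$ and $YXV$. As $|XY|\le|V|$, we get $XY=YX$. Thus $XYV=YXV$ occurs at offset $s$, and $V$ occurs at offset $s+|Y|$. This offset is strictly between $s$ and $s''$, so it equals $s'$. Therefore $|X|=|Y|$, and $X=Y$.
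\end{proof}

\subsection{Fingerprints}
\begin{definition}[Karp--Rabin fingerprints~\cite{KR}]
For a prime $p>\sigma+1$ and a uniformly random $r\in[1,p-1]$, the fingerprint of $X$ is $\varphi(X)=\sum_{i} X[i]\,r^i \bmod p$.
\end{definition}

Two distinct strings of length $m$ \emph{collide}, that is, have the same fingerprint, with probability at most $m/(p-1)$. We have $\varphi(XY)\equiv\varphi(X)+r^{|X|}\varphi(Y)$, and we store $r$ and $r^{-1}$. Hence, for strings of known lengths $\Oh(n)$, any two of $\varphi(X)$, $\varphi(Y)$, $\varphi(XY)$ give the third in $\Ooh(1)$ time, and repeated doubling gives $\varphi(X^m)$ from $\varphi(X)$ in $\Ooh(1)$ time.

\subsection{A binomial sum}
Both the size of the tree and the cost of a search will be expressed through
\[
M_k=\sum_{\ell=0}^{\lfloor\log d\rfloor}\ \sum_{i=0}^{k}3^i\binom{\ell}{i}.
\]
Note that $M_k\le\sum_\ell4^\ell\le2d^2$. The slack mentioned in the introduction comes from the factorial in the binomial coefficient, which is already present in the bounds of~\cite{CGL}.

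\begin{fact}\label{fct:sum}
For $d\ge3$ and $k\ge0$ we have $(k+1)^6M_k=\Oh(\log^{k+1}d)$, with an absolute constant.
\end{fact}
\begin{proof}
Let $\lambda=\log d>3/2$. For $\ell\le\lambda$ and $i\le k$ we have $\binom{\ell}{i}\le\lambda^i/i!$ and $(3/2)^k\le(3/2)^i\lambda^{k-i}$. Therefore
\[
(3/2)^kM_k\le(\lambda+1)\,\lambda^k\sum_{i\ge0}\frac{(9/2)^i}{i!}\le2e^{9/2}\lambda^{k+1}.
\]
Finally, $(k+1)^6=\Oh((3/2)^k)$.
\end{proof}

\section{The $k$-errata tree with probes}\label{sec:tree}
This section is deterministic and does not involve streaming. Let $Q$ be a query string over $\{1,\dots,\sigma\}$, and put $Q[i]=0$ for $i>|Q|$. For a string $S$ over $\{1,\dots,\sigma,\#\}$, let
\[
\delta(S)=\bigl|\{\,i\le|S| : S[i]\ne Q[i]\text{ and }S[i]\ne\#\,\}\bigr|.
\]
Extending $S$ cannot decrease $\delta(S)$. The search knows $|Q|$, and otherwise sees $Q$ only through the following operation.

\begin{definition}[Probe]
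If $\delta(S)\le k$, then $\probe(S)$ returns $\delta(S)$ and the letter $Q[|S|+1]$. Otherwise, it returns ``more than $k$''.
\end{definition}

\begin{lemma}\label{lm:tree}
For any $d$ patterns of length at most $n$, there are a set $\calS$ of $\Oh(dM_k)$ strings, each of length at most $n$ and with at most $k$ wildcards, and a data structure of size $\Oh(dM_k)$ with the following property. For every $Q$, the structure lists, once each, the patterns $P$ with $|P|\le|Q|$ and $\delta(P)\le k$. It makes $\Ooh(M_k)$ probes, all for strings of $\calS$ specified by their identifiers, and spends $\Ooh(M_k)+\Oh(|\occ|)$ further time.
\end{lemma}

We describe the structure and the search, and then prove the lemma.

\paragraph{Data structure.}
Each node of the tree has a \emph{level} $j\le k$ and a non-empty multiset $\calX$ of strings, its \emph{members}. Each member is tagged with the pattern it comes from. The root has level $0$, and its members are the patterns.

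Consider a node. Let $C$ be the longest common prefix of all its members, and let $U$ be the longest string that is a prefix of more than half of them. Then $C$ is a prefix of $U$. Let $b$ be a median of the letters $S[|U|+1]$ over the members $S$ that have $U$ as a proper prefix (any letter, if there are no such members). We partition $\calX$ into a list $E$ and four \emph{groups}:
\begin{itemize}
\item $E$ contains the members that are prefixes of $U$, including those equal to $U$;
\item $\Gout$ contains the members $S$ with $S[i]\ne U[i]$ for some $i\le\min(|S|,|U|)$;
\item $G_<$, $G_=$, and $G_>$ contain the members $S$ that have $U$ as a proper prefix, according to whether $S[|U|+1]$ is smaller than, equal to, or larger than $b$.
\end{itemize}
To \emph{alter} a string $S$ of a group, we find the first position where it differs from the string $U\#$ and copy the letter of $U\#$ at this position into $S$. For each non-empty group, the node has a \emph{plain child} of level $j$, whose members are the strings of the group. If $j<k$, it also has an \emph{altered child} of level $j+1$, whose members are the altered strings of the group.

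\begin{observation}\label{obs:tree}
The following hold at every node.
\begin{enumerate}[(a)]
\item Each group has at most $|\calX|/2$ strings. Hence the tree has depth at most $\log d$.
\item The members of all children start with $C$. For the children of $G_<$, $G_=$, and $G_>$, they start with $U$.
\item A member has at most $j$ wildcards, and all of them lie in its prefix $C$.
\end{enumerate}
\end{observation}
\begin{proof}
(a) The strings of $\Gout$ do not start with $U$, the strings of $G_=$ start with the longer string $Ub$, and $G_<$ and $G_>$ lie on the two sides of a median. (b) An alteration changes a position after $C$, and outside $\Gout$ it changes position $|U|+1$. (c) We use induction from the root, together with (b). In $\Gout$, an alteration copies a letter of $U$ located after $C$, which is not a wildcard because $U$ is a prefix of a member. In any other group it adds one wildcard, and then all members of the child start with $U\#$.
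\end{proof}

The set $\calS$ consists of $C$, $U$, and the strings of $E$, over all nodes. These strings are not stored. A node keeps $j$, $b$, pointers to its children, and the identifiers of $C$ and $U$. It also keeps an array of the distinct strings of $E$ sorted by length, each represented by its identifier, its length, and its list of tags.

\paragraph{Queries.}
The search starts by visiting the root. A visit to a node proceeds as follows, skipping children that do not exist.
\begin{enumerate}
\item\label{st:stop} Probe $C$. If $j+\delta(C)>k$, return.
\item\label{st:report} Report the tags of all $S\in E$ with $|S|\le|Q|$ and $j+\delta(S)\le k$. As $E$ consists of prefixes of $U$, these strings form an initial segment of the array, which binary search finds with $\Oh(\log n)$ probes.
\item\label{st:miss} Probe $U$. If $\delta(U)>\delta(C)$, visit all plain children.
\item\label{st:hit} Otherwise, the probe has returned $a=Q[|U|+1]$. Let $G$ be $G_<$, $G_=$, or $G_>$, according to whether $a<b$, $a=b$, or $a>b$. Visit the plain child of $G$ and the altered children of the other three groups.
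\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lm:tree}]
\emph{Correctness.} We claim that in Step~\ref{st:hit}, altering a string $S$ of a group other than $G$ decreases $\delta(S)$ by exactly one. By Observation~\ref{obs:tree}(c), neither $S$ nor $U$ has a wildcard after $C$. Since $\delta(U)=\delta(C)$, we have $U[i]=Q[i]$ for $|C|<i\le|U|$. If $S\in\Gout$, the altered position $i$ is in this range, so a letter different from $Q[i]$ is replaced by $Q[i]$. Otherwise, $S[|U|+1]$ and $a$ compare differently with $b$, so a mismatch is replaced by a wildcard. This proves the claim.

By induction, at every visited node, a member $S$ that comes from a pattern $P$ satisfies
\[
|S|=|P|\qquad\text{and}\qquad j+\delta(S)=\delta(P).
\]
Each member of a visited node is decided correctly in Step~\ref{st:report}, passed to exactly one visited child, or dropped. It is dropped only in Step~\ref{st:stop}, where $j+\delta(S)\ge j+\delta(C)>k$, or in Step~\ref{st:hit} for lack of an altered child, where $j=k$ and $\delta(S)\ge1$. In both cases $\delta(P)>k$. Hence exactly the required patterns are reported, once each.

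\emph{Size.} A copy of a given pattern at depth $\ell$ is determined by which of the $\ell$ edges above it lead to altered children, and at most $k$ of them do. So the nodes have at most $d\sum_{\ell\le\log d}\sum_{i\le k}\binom{\ell}{i}\le dM_k$ members in total. This bounds both $|\calS|$ and the size of the structure by $\Oh(dM_k)$.

\emph{Time.} Define the \emph{cost} of a node as $j+\delta(C)$. By Observation~\ref{obs:tree}(b), a child costs at least as much as its parent. Call the plain child of $\Gout$ in Step~\ref{st:miss}, and the plain child of $G$ in Step~\ref{st:hit}, the \emph{main} child. At most three other children are visited, and they cost strictly more than the parent: in Step~\ref{st:miss} their members start with $U$, and in Step~\ref{st:hit} their level is $j+1$. Thus the path to a visited node of cost at most $h$ leaves the main child at most $h$ times, with at most three choices each time. Summing over the depths,
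\begin{equation}\label{eq:visited}
\text{at most $M_h$ visited nodes have cost at most $h$.}
\end{equation}
Only nodes of cost at most $k$ pass Step~\ref{st:stop}, so there are at most $1+4M_k$ visits. Each takes $\Oh(\log n)$ probes and time, plus constant time per reported pattern.
\end{proof}

\section{Algorithm}\label{sec:algorithm}
We can now turn to the theorem of Gawrychowski and Starikovskaya~\cite{GS}.

\begin{theorem}\label{th:main}
For $d$ patterns of length at most $n$ over an alphabet of size $n^{\Oh(1)}$, dictionary matching with $k$ mismatches has a randomised streaming algorithm with $\Ooh(kd\log^k d)$ space and $\Ooh(k\log^k d)+\Oh(|\occ|)$ worst-case time per letter. With high probability, it makes no error of either kind at any position.
\end{theorem}

For $d\le2$, one or two copies of the algorithm of Theorem~\ref{th:single} give these bounds. From now on, $d\ge3$.

\subsection{Outline of the algorithm}
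We build the tree of Lemma~\ref{lm:tree} for the reversed patterns. After reading $T[t]$, we search it with
\[
Q=(T[1,t])^R.
\]
A pattern $P$ has a $k$-mismatch occurrence ending at $t$ exactly when $|P|\le|Q|$ and $\delta(P^R)\le k$, so the search produces the required output. All that remains is to answer probes for the fixed set $\calS$. We do this in Section~\ref{sec:tools} and add up the costs in Section~\ref{sec:wrap}. Section~\ref{sec:huge} saves a factor $\log d$, which matters only if $d$ is superpolynomial in~$n$.

\subsection{Tools}\label{sec:tools}
The two lemmas below assume that no fingerprints collide. We bound the probability of a collision in Section~\ref{sec:wrap}.

\subsubsection{Tool: Exact suffix tests}
\begin{lemma}\label{lm:exact}
Fix $N\ge1$ strings of length at most $n$. A stream $W$ of length $\Oh(n)$ can be processed in $\Ooh(N)$ space and $\Ooh(1)$ worst-case time per letter so that, at any time $t$, the following test takes $\Ooh(1)$ time. Given the identifier of one of the strings, $S$, decide whether $S$ is a suffix of $W[1,t]$, and if it is, return the preceding letter $W[t-|S|]$, where $W[0]=0$.
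\end{lemma}
\begin{proof}
A \emph{key} is a prefix of one of the strings whose length is a power of two. We put the $\Oh(N\log n)$ distinct keys in a hash table indexed by length and fingerprint. For each non-empty string $S$ we store $|S|$, $\varphi(S)$, and a pointer to its longest prefix that is a key.

The \emph{record} of an offset $s\ge0$ is the triple $(s,\varphi(W[1,s]),W[s])$. The records of $s$ and $t$ give $\varphi(W[s+1,t])$. At time $t$ we hold the record of $t$ and, for each key $V$, a queue $L_V$ with the records of all offsets $s$ such that
\[
V\text{ occurs in $W$ at offset }s\qquad\text{and}\qquad|V|\le t-s<2|V|.
\]

\emph{Storing a queue.} By Fact~\ref{fct:progression}, the same string $X$ lies between every two consecutive offsets of $L_V$. We store only the first record, the number of records, and, if there are at least two, the length, fingerprint, and last letter of $X$. The last three values are computed from the two records whenever the queue grows to size two. If $s$ is the first offset, then the others have the form $s+i|X|$, and $W[1,s+i|X|]=W[1,s]X^i$. So a queue takes $\Oh(1)$ words, and in $\Ooh(1)$ time we can append a record, remove the first one, or check whether a given offset is present and compute its record.

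\emph{Tests.} If $S$ is empty, the answer is positive and the letter is $W[t]$. Otherwise, let $V$ be its longest prefix that is a key, so that $|V|\le|S|<2|V|$, and let $s=t-|S|$. If $s$ is not in $L_V$, then $S$ is not a suffix. If it is, we compare $\varphi(W[s+1,t])$ with $\varphi(S)$ and read $W[s]$ from the record.

\emph{Updates.} When $W[t]$ arrives, we compute the record of $t$ from that of $t-1$. We then remove the expired records, that is, those in a queue $L_V$ with $t-s=2|V|$. To find them, we keep the non-empty queues in a heap ordered by the expiry time of their first record. Next, for $s=t-1$ and for every removed offset $s$, we look up $W[s+1,t]$ in the hash table. If it is a key $V'$, we append the record of $s$ to $L_{V'}$. No occurrence of a key $V'$ ending at $t$ is missed: either $|V'|=1$, or the first half of $V'$ is a key whose record has just expired.

At any time, an offset is in at most one queue, because $t-s$ determines $|V|$ and hence $V$. So the heap has $\Oh(n)$ entries, and at most one record expires for each power of two. An update takes $\Ooh(1)$ time.
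\end{proof}

\subsubsection{Tool: Probes on demand}
\begin{lemma}\label{lm:probe}
Let $\calS$ be a set of $N$ strings over $\{1,\dots,\sigma,\#\}$, each of length at most $n$ and with at most $k$ wildcards. The text can be processed in $\Ooh(k^6N)$ space and $\Ooh(k^2)$ worst-case time per letter so that, at any time $t$ and for any $S\in\calS$, we can answer $\probe(S)$ for $Q=(T[1,t])^R$ in $\Ooh(k^4)$ time.
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of the first $\lfloor3k^2\log n\rfloor+1$ primes, each of which is $\Ooh(k^2)$. Any set of at most $2k+1$ positions in $[1,n+1]$ is \emph{separated} by some $q\in\Pi$, meaning that its elements are distinct modulo $q$. Indeed, it has at most $3k^2$ pairwise differences, each with at most $\log n$ prime divisors.

For each $q\in\Pi$, we split the text into $q$ substreams according to the position modulo $q$. For $S\in\calS$ and $1\le i\le q$, let $S_{q,i}=S[i]S[i+q]S[i+2q]\ldots$, which may be empty. On each of the $q$ substreams we run the algorithm of Lemma~\ref{lm:exact} for the $qN$ strings $(S_{q,i})^R$. This takes $\sum_{q\in\Pi}\Ooh(q^2N)=\Ooh(k^6N)$ space. A new letter enters one substream per prime, which takes $\Ooh(k^2)$ time. We also store the length and the number of wildcards of every $S\in\calS$.

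Consider a probe for a string $S$ with $w\le k$ wildcards. Let $D=\{x\le|S| : S[x]\ne Q[x]\}$, so that $|D|=\delta(S)+w$. The sequence $Q[i]Q[i+q]\ldots$ is the substream of residue $t+1-i$ read backwards, followed by zeros, and $S$ contains no zeros. Hence $(S_{q,i})^R$ is a suffix of this substream if and only if no element of $D$ is congruent to $i$ modulo $q$. We perform this test for all pairs $(q,i)$, in $\Ooh(k^4)$ time in total.

\emph{The distance.} The number of failed tests for $q$ is the number of residues modulo $q$ that occur in $D$. Let $\mu$ be its maximum over $q\in\Pi$. By separation, $\min(|D|,2k+1)\le\mu\le|D|$. If $\delta(S)\le k$, then $|D|\le2k$ and $\mu-w=\delta(S)$. If $\delta(S)>k$, then $\mu-w\ge\min(\delta(S),2k+1-w)>k$. So $\mu-w$ gives the answer.

\emph{The letter.} If $\delta(S)\le k$, some $q\in\Pi$ separates $D\cup\{|S|+1\}$. Therefore some test $(q,i)$ with $i\equiv|S|+1\pmod q$ succeeds. Any such successful test returns the letter that precedes $(S_{q,i})^R$ in its substream, and this letter is $Q[|S|+1]$.
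\end{proof}

\subsection{Wrapping up}\label{sec:wrap}
We apply Lemma~\ref{lm:probe} to the set $\calS$ of Lemma~\ref{lm:tree}, with $N=\Oh(dM_k)$. Each letter of the text causes one update and one search. By Fact~\ref{fct:sum}, the space is
\[
\Ooh(k^6dM_k)=\Ooh(d\log^{k+1}d),
\]
and the worst-case time per letter is
\[
\Ooh(k^4M_k)+\Oh(|\occ|)=\Ooh(\log^{k+1}d)+\Oh(|\occ|).
\]

The only source of error is a collision. Every string that we fingerprint is either a substring of the text or of a substream, or is fixed by the dictionary. This family of strings does not depend on $r$. As $k\le n$ and $M_k\le2d^2$, it consists of $(nd)^{\Oh(1)}$ strings of length $\Oh(n)$. For a sufficiently large prime $p=(nd)^{\Oh(1)}$, the union bound shows that with high probability no two of them of equal length collide, and then all answers are correct. To keep the time and space bounds in the event of a collision as well, the algorithm halts if it is about to exceed them.

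If $d=n^{\Oh(1)}$, then $\log d=\Ooh(1)$, and Theorem~\ref{th:main} follows, even without the factors $k$.

\subsection{Extension to very large dictionaries}\label{sec:huge}
To cover every $d$, we replace $M_k$ by $M_{k-1}$ in the bounds above when $d>n$. In this case we can afford to store the fingerprints of all prefixes of $T$, so the fingerprint of any substring is available in $\Ooh(1)$ time. We use this to finish the search at a node of cost exactly $k$ without visiting its children.

Call $S[|C|+1,|S|]$ the \emph{tail} of a member $S$. Tails have no wildcards. So at a node of cost $k$ there is nothing to report if $|C|>|Q|$, and otherwise we must report exactly the members whose tails are prefixes of $Q'=Q[|C|+1,|Q|]$. We find them by the binary search on prefix lengths of Waldvogel et al.~\cite{WVTP}.

The \emph{markers} of a tail $Y$ are its $\Oh(\log n)$ prefixes of lengths $2^i\lfloor|Y|/2^i\rfloor$ for $i\ge0$, which include the empty string. Every node keeps the markers of its tails in a hash table, indexed by the length and the fingerprint of the reverse. Each marker points to the longest tail that is a prefix of it, if any. Each distinct tail keeps its tags and points to the longest tail that is a proper prefix of it, if any.

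To search, we set $m=0$ and, for $i=\lfloor\log n\rfloor,\dots,0$, add $2^i$ to $m$ whenever $Q'$ has a prefix of length $m+2^i$ that is a marker. At the end, every tail $Y$ that is a prefix of $Q'$ satisfies $|Y|\le m$. Otherwise, at the highest bit $i$ where $|Y|$ and $m$ differ, we would have rejected a marker of $Y$. Following the pointers from the marker $Q'[1,m]$ therefore lists the required members. This takes $\Ooh(1)$ time plus constant time per member.

Now only nodes of cost at most $k-1$ visit their children, so by~\eqref{eq:visited} there are at most $1+4M_{k-1}$ visits. Nodes of level $k$ always cost at least $k$, so we do not build their children. Every member outside the root is then one of at most two copies of a member of a node of level at most $k-1$. By the count in Lemma~\ref{lm:tree}, there are at most $d+2dM_{k-1}$ members in total. Fact~\ref{fct:sum} gives $k^6M_{k-1}=\Oh(\log^k d)$, so the space is $\Ooh(d\log^k d)$ and the time per letter is $\Ooh(\log^k d)+\Oh(|\occ|)$. The markers are fixed by the dictionary, so the error analysis is unchanged. This completes the proof of Theorem~\ref{th:main}. \qed

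\end{document}
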